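# Reciprocal classes of jump processes without regularity assumptions, and sharp stability of their characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conforti and Léonard characterized the mixtures of bridges of a Markov walk with smooth, positive, bounded rates on a symmetric graph of bounded degree. Their criterion requires the candidate law to have smooth Markov bridges. We extend the characterization to every Markov law on a countable set with finitely many jumps. We then remove all a priori assumptions on the candidate, by a duality formula that needs no group structure. Finally, for uniformly elliptic rates, we show that the entropy distance to a reciprocal class is comparable to the squared distance between characteristics. This comparison holds exactly when a filling function of the graph stays below $\sqrt{n!}$ by every exponential factor.

## 1. Introduction

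Let $E$ be countable. Let $\Omega$ be the set of right-continuous paths $X:[0,1]\to E$ with finitely many jumps, at times $0<T_1<\dots<T_N<1$. Put $T_0=0$, $T_{N+1}=1$ and $\mathbb T_n=\{0<t_1<\dots<t_n<1\}$.

A *law* is a probability measure $P$ on $\Omega$. We write $P_{01}$ for the distribution of $(X_0,X_1)$, $P^x=P(\cdot\mid X_0=x)$, and $P^{xy}=P(\cdot\mid X_0=x,X_1=y)$. The *reciprocal class* $\mathcal R(R)$ of a Markov law $R$ is the set of mixtures of its bridges $R^{xy}$.

A *walk* is a finite directed walk in a graph, possibly of length $0$. Two walks are *parallel* if they have the same start and the same end. Graphs have no loops.

### Known results

For jump rates $j(t,e)$ on arcs $e=(z\to z')$, with total rate $\bar j(t,z)$, the arc and closed-walk characteristics are
$$\chi_a[j](t,e)=\partial_t\log j(t,e)+\bar j(t,z')-\bar j(t,z),\qquad \chi_c[j](t,\mathbf c)=\prod_{e\in\mathbf c}j(t,e).$$

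**Theorem** (Conforti–Léonard [CL, Thm 2.4]). *Let the graph be symmetric, connected and of bounded degree. Let $R$ have an initial law of full support and bounded, positive rates $j$ that are $C^1$ in time. Then $P\in\mathcal R(R)$ if and only if, for every $(x,y)\in\operatorname{supp}P_{01}$:*

- (i) *$P^{xy}\ll R^{xy}$ is Markov, with rates $k^{xy}$ that are positive and differentiable on $(0,1)$;*
- (ii) *$\chi_a[k^{xy}]=\chi_a[j]$ at all times on a spanning tree;*
- (iii) *$\chi_c[k^{xy}]=\chi_c[j]$ at all times on the 2-cycles and the fundamental cycles of that tree.*

Characterizations that avoid (i), called duality formulas, are known for counting processes [CLMR], compound Poisson processes [CDR] and random walks on Abelian groups [CR]. In [CL] this approach is set aside for general graphs, because there is no group from which to build a derivative. As I recall, the thesis [C1] also treats non-symmetric graphs with smooth rates of fixed support, so I claim no novelty for dropping symmetry alone.

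The quantitative results I know of are comparison and tail bounds for bridges [C2, C3], and Wasserstein upper bounds between bridges on the hypercube and the lattice [CCC].

### What is new

1. **Theorem A** characterizes $\mathcal R(R)$ for *every* Markov law $R$ on $\Omega$. Rates may be unbounded or discontinuous, may vanish on arbitrary sets of times, or may not exist at all. Each independent cycle contributes one scalar equation, and none can be omitted. New invariants are needed here, because $\chi_a$ and $\chi_c$ already fail to determine the bridges for $C^\infty$ nonnegative rates on two states.

2. **Theorem B** is a duality formula with no assumption on $P$ and no assumption on the Markov law $R$. It determines exactly which families of cycles suffice. In the setting of [CL], a family containing the 2-cycles suffices if and only if it makes the graph simply connected.

3. **Theorem C** is a two-sided quantitative form of the characterization, with a necessary and sufficient geometric condition for its validity. Unlike Theorems A and B, it concerns two Markov laws with rates bounded above and below.

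## 2. Characteristics of an arbitrary Markov law

Let $R$ be any Markov law. We use the Markov property in the form
$$R(A\cap A')\,R(X_t=z)=R(A)\,R(A'),\tag{1}$$
where $A,A'\subset\{X_t=z\}$ are determined by $X_{[0,t]}$ and $X_{[t,1]}$ respectively.

The construction below is a time-symmetric variant of Jacobsen's description by intensity measures [J]. When rates exist, formula (4) is the Dyson expansion in the interaction picture. Compare [C2] for counting processes.

### Cells

Let $Z_z[s,t]$ be the event that $X=z$ throughout $[s,t]$. Call times $s\le t$ *$z$-equivalent* if $R(Z_z[s,t])>0$. By (1), this is an equivalence relation on $\{t:R(X_t=z)>0\}$, and its classes are intervals. They are nondegenerate, because as $\varepsilon\downarrow0$ we have $Z_z[t,t+\varepsilon]\uparrow\{X_t=z\}$ for $t<1$, and $Z_z[1-\varepsilon,1]\uparrow\{X_1=z\}$.

A *cell* is a pair $v=(z_v,I_v)$, where $I_v$ is a $z_v$-equivalence class. There are countably many cells.

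On $I_v$, the function $(s,t)\mapsto R(Z_{z_v}[s,t]\mid X_s=z_v)$ is positive and multiplicative. Hence there are positive functions $B_v,S_v$ on $I_v$ with
$$R(Z_{z_v}[s,t])=B_v(s)S_v(t)\qquad(s\le t\text{ in }I_v).\tag{2}$$
They are unique up to a *change of gauge* $(B_v,S_v)\mapsto(B_v/g_v,\,g_vS_v)$, with constants $g_v>0$.

A path has *skeleton* $\operatorname{sk}=(v_0,\dots,v_N)$ if, for each $i$, its state on the holding interval $[T_i,T_{i+1})$ is $z_{v_i}$ and this interval lies in $I_{v_i}$. The last holding interval is taken to include $1$. We write $e_i=(v_{i-1},v_i)$.

**Lemma 1.** *$R$-almost every path has a skeleton.*

*Proof.* Let $D$ be the countable set consisting of the rationals of $[0,1]$ and the endpoints of all cells. Discard those events $Z_z[s,t]$, with $s\le t$ in $D$, that are null.

Let $J$ be a holding interval of a remaining path, in state $z$. All points of $J\cap D$ are $z$-equivalent, so they lie in one $I_v$. Thus $I_v$ contains the interior of $J$, and contains $1$ if $J$ does. The left endpoint of $J$ either exceeds $\inf I_v$, or equals it and then lies in $J\cap D$. In both cases it lies in $I_v$. ∎

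Call a sequence of cells $w=(v_0,\dots,v_n)$, with consecutive states distinct, *complete* if $0\in I_{v_0}$ and $1\in I_{v_n}$. Every skeleton is complete. A path has the complete skeleton $w$ exactly when its successive states are the $z_{v_i}$ and $T_i\in J_{e_i}$ for all $i$, where
$$J_{(v,v')}=(\inf I_v,\sup I_v]\cap I_{v'}\cap(0,1).$$

### Arc measures

Let $e=(v,v')$ be a pair of cells with $z_v\ne z_{v'}$. For $s\in I_v$, $u\in I_{v'}$ with $s<u$, and a Borel set $A\subset(s,u]$, define $m_e(A)$ by
$$R\big(X_s=z_v,\ X_u=z_{v'},\ \text{exactly one jump in }(s,u],\text{ at a time in }A\big)=B_v(s)\,m_e(A)\,S_{v'}(u).\tag{3}$$

By (1) and (2), replacing $s$ by a smaller $s'\in I_v$ multiplies the left side by $B_v(s')/B_v(s)$. Replacing $u$ by a larger $u'\in I_{v'}$ multiplies it by $S_{v'}(u')/S_{v'}(u)$. So (3) consistently defines a $\sigma$-finite measure $m_e=m_e[R]$ on the union of these intervals $(s,u]$. We extend it by zero.

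By Lemma 1, $m_e$ is carried by $J_e$. A change of gauge multiplies it by $g_v/g_{v'}$.

For a sequence of cells $w$ with consecutive pairs $e_1,\dots,e_n$, let $m_w$ be the restriction of $m_{e_1}\otimes\dots\otimes m_{e_n}$ to $\mathbb T_n$. For $n=0$ it is a unit mass.

**Proposition 2** (product formula). *For every complete $w=(v_0,\dots,v_n)$,*
$$R(\operatorname{sk}=w,\ T\in dt)=B_{v_0}(0)\,S_{v_n}(1)\,m_w(dt).\tag{4}$$

*Proof.* For $n=0$ this is (2). For $n\ge1$, both sides are carried by $\mathbb T_n\cap\prod_i J_{e_i}$. This set is covered by the countably many boxes $\prod_i(s_{i-1},s_i]$, where $0=s_0<\dots<s_n=1$ are rational and $s_i\in I_{v_i}$. It suffices to compare the two measures on each box.

Let $A_i\subset(s_{i-1},s_i]$ be Borel. By Lemma 1, the event $\{\operatorname{sk}=w,\ T\in\prod A_i\}$ is, up to a null set, an intersection of $n$ events of type (3). By (1), its probability is
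$$\frac{\prod_{i=1}^nB_{v_{i-1}}(s_{i-1})\,m_{e_i}(A_i)\,S_{v_i}(s_i)}{\prod_{i=1}^{n-1}R(X_{s_i}=z_{v_i})}.$$
Since $R(X_{s_i}=z_{v_i})=B_{v_i}(s_i)S_{v_i}(s_i)$, this telescopes to (4). ∎

For $(x,y)\in\operatorname{supp}R_{01}$, put $I_v^{xy}=\{t\in I_v:R^{xy}(X_t=z_v)>0\}$. For $e=(v,v')$, let $m_e^{xy}$ be the restriction of $m_e$ to the union of the intervals $(s,u]$ with $s\in I_v^{xy}$ and $u\in I_{v'}^{xy}$.

**Lemma 3.** *Let $\theta_e\in(0,1]$ be constants, and let $Q$ be the law proportional to $\big(\prod_{i\le N}\theta_{e_i}\big)R^{xy}$. Then $Q$ is Markov, its cells are the pairs $(z_v,I_v^{xy})$ with $I_v^{xy}\neq\emptyset$, and $m_e[Q]=\theta_em_e^{xy}$ in a suitable gauge.*

Taking $\theta\equiv1$ shows that bridges inherit the arc measures of $R$.

*Proof.* The pair $e_i$ is determined by $(T_i,X_{T_i-},X_{T_i})$. So for each $t$ we have $dQ/dR=\kappa F_tG_t$, where $\kappa$ is a constant and
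$$F_t=\mathbf 1_{X_0=x}\prod_{T_i\le t}\theta_{e_i},\qquad G_t=\mathbf 1_{X_1=y}\prod_{T_i>t}\theta_{e_i}$$
depend on $X_{[0,t]}$ and $X_{[t,1]}$ respectively. Hence $Q$ is Markov.

Let $\phi_t(z)=E_R[F_t\mid X_t=z]$ and $h_t(z)=E_R[G_t\mid X_t=z]$. For $s\le t$ in a cell of $R$ with state $z$,
$$Q(Z_z[s,t])=\kappa\,\phi_s(z)\,R(Z_z[s,t])\,h_t(z).$$
Since $Q$ is equivalent to $R^{xy}$, the case $s=t$ gives $I_v^{xy}=\{t\in I_v:\phi_t(z_v)h_t(z_v)>0\}$. The general case, together with $Q\ll R$, shows that these sets are the cells of $Q$. It also shows that $(\kappa\phi B_v,\,hS_v)$ is a gauge for $Q$.

Finally, the $Q$-probability of the event in (3) is its $R$-probability times $\kappa\,\phi_s(z_v)\,\theta_e\,h_u(z_{v'})$. This gives $m_e[Q]=\theta_em_e^{xy}$. ∎

### Laws with rates

We say that $R$ *has rates* $j$ if its initial law $R_0$ has full support, $j\ge0$ is measurable, $\int_0^1\bar j(t,z)\,dt<\infty$ for each $z$, and paths have the usual density
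$$R_0(X_0)\prod_{i\le N}j(T_i,e_i)\,\exp\Big(-\int_0^1\bar j(s,X_s)\,ds\Big).\tag{5}$$
The cells are then $(z,[0,1])$, and we identify them with states. With $S_z(t)=\exp(-\int_0^t\bar j(s,z)\,ds)$, formula (3) gives $m_e(dt)=\rho_e[j](t)\,dt$, where
$$\rho_e[j](t)=j(t,e)\exp\int_0^t\big(\bar j(s,z')-\bar j(s,z)\big)\,ds.\tag{6}$$
For positive $C^1$ rates,
$$\partial_t\log\rho_e[j]=\chi_a[j](\cdot,e),\qquad \prod_{e\in\mathbf c}\rho_e[j]=\chi_c[j](\cdot,\mathbf c).\tag{7}$$

We will use the following standard Doob transform twice.

**Lemma 4.** *Let $\bar j\le\Lambda$, and let $f$ be a bounded function on arcs. Put*
$$h(t,z)=E_R\Big[\exp\sum_{T_i>t}f(e_i)\ \Big|\ X_t=z\Big],\qquad k(t,e)=j(t,e)\,\mathrm e^{f(e)}\,\frac{h(t,z')}{h(t,z)}.$$
*Then $|\log h|\le\Lambda(\mathrm e^{\|f\|_\infty}-1)$ and*
$$\rho_e[k]=\mathrm e^{f(e)}\,\frac{h(0,z')}{h(0,z)}\,\rho_e[j].$$

*Proof.* The number of jumps is dominated by a Poisson variable of mean $\Lambda$, which gives the bound. Conditioning on the first jump shows that $h$ is absolutely continuous in $t$, with
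$$\partial_th(t,z)=\bar j(t,z)h(t,z)-\sum_{e=(z\to z')}j(t,e)\,\mathrm e^{f(e)}h(t,z').$$
Hence $\bar k-\bar j=-\partial_t\log h$. Substitute this in (6). ∎

## 3. The characterization for an arbitrary reference law

Let $\Gamma^{xy}$ be the directed graph whose vertices are the cells of $R^{xy}$ and whose arcs are the pairs $e$ with $m_e^{xy}\ne0$. Spanning trees and fundamental cycles refer to the underlying undirected multigraph, which has one edge per arc. This multigraph is connected by (4), because every cell lies on a skeleton of positive $R^{xy}$-probability.

**Theorem A.** *Let $R$ be any Markov law. A law $P$ belongs to $\mathcal R(R)$ if and only if $\operatorname{supp}P_{01}\subset\operatorname{supp}R_{01}$ and, for every $(x,y)\in\operatorname{supp}P_{01}$:*

- (a) *$P^{xy}$ is Markov and has the same cells as $R^{xy}$;*
- (b) *$m_e[P^{xy}]=c_e\,m_e^{xy}$ for every pair $e$, with constants $c_e\in(0,\infty)$;*
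- (c) *$\prod c_e^{\pm1}=1$ around each fundamental cycle of one (equivalently, every) spanning tree of $\Gamma^{xy}$, where the sign records the direction in which $e$ is traversed.*

*None of the equations in (c) can be omitted.*

*Proof.* Condition (c) holds exactly when $c_{(v,v')}=g_v/g_{v'}$ on all arcs, for some positive function $g$. To see this, define $g$ along the tree. The equation for each fundamental cycle is then the required identity for its one arc outside the tree.

If $P^{xy}=R^{xy}$, then (a)–(c) follow from Lemma 3 and the rule for changing gauge.

Conversely, assume (a)–(c). All complete sequences of cells of the two bridges start at one cell $v_*$ and end at one cell $v^*$. For each such sequence $w$,
$$m_w[P^{xy}]=(g_{v_*}/g_{v^*})\,m_w[R^{xy}].$$
By Lemma 1 and (4), $P^{xy}$ is a constant multiple of $R^{xy}$. Both are probability measures, so they are equal.

Finally, let $e_0$ be an arc outside the tree. Apply Lemma 3 with $\theta_{e_0}=1/2$ and $\theta_e=1$ otherwise. The resulting law satisfies (a), (b) and every equation of (c) except the one for $e_0$. By the necessity of (c), it is not in $\mathcal R(R)$. ∎

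**Relation to [CL].** Assume the hypotheses of [CL] and condition (i). Then (a) holds, since both bridges have one cell for each state, with interior $(0,1)$. Formula (6) applies to $k^{xy}$ with the integral started at $1/2$. Put $c_e(t)=\rho_e[k^{xy}](t)/\rho_e[j](t)$. By (7), condition (iii) says that $e\mapsto\log c_e(t)$ is a gradient for each $t$. Condition (ii) says that it is constant in $t$ on the tree, and hence on all arcs. So (ii) and (iii) together are equivalent to (b) and (c).

For two laws with rates, the criterion is fully explicit.

**Corollary 5.** *Let $P$ and $R$ have measurable rates $k,j\ge0$. They have the same family of bridges if and only if there are constants $c_e>0$ such that:*

1. *$\rho_e[k]=c_e\,\rho_e[j]$ almost everywhere, for every $e$;*
2. *among the walks $(e_1,\dots,e_n)$, $n\ge0$, with $\int_{\mathbb T_n}\prod_i j(t_i,e_i)\,dt>0$, the product $\prod_i c_{e_i}$ depends only on the endpoints.*

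*Proof.* By (4), having the same bridges means that there is $q:E^2\to(0,\infty)$ with $m_w[P]=q(x,y)\,m_w[R]$ for all $w$ from $x$ to $y$. Walks of length one give statement 1, and general walks then give statement 2. Conversely, let $q(x,y)$ be the common product in statement 2, or $1$ if there is no such walk. ∎

**Example 6** (the classical characteristics are incomplete). Let $E=\{0,1\}$, and let $\varphi\ge0$ be a $C^\infty$ function that is positive exactly on $(0,\frac12)$. Put
$$j(t,0\to1)=\varphi(t),\qquad j(t,1\to0)=\varphi(t-\tfrac12).$$
Define $k$ by Lemma 4, with $f(0\to1)=\log2$ and $f(1\to0)=0$.

Then $k$ is $C^\infty$ and vanishes exactly where $j$ does. We have $\chi_a[k]=\chi_a[j]$ wherever these are defined, and $\chi_c[k]=\chi_c[j]=0$ on every nontrivial closed walk. Yet by (4), in the bridge from $0$ to $0$, the odds of two jumps against none are twice as large for $k$ as for $j$. Condition (c) detects the difference, because it also applies to cycles whose arcs are never active at the same time.

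## 4. A duality formula with no assumption on the candidate

Let $R$ again be any Markov law. Let $\Gamma$ be the directed graph on its cells whose arcs are the pairs $e$ with $m_e\ne0$. A walk $w$ of $\Gamma$ is *feasible* if $R(\operatorname{sk}=w)>0$. For a walk $\alpha$ of length $p$ and times $\sigma<\tau$, put
$$M_\alpha(\sigma,\tau)=m_\alpha\big((\sigma,\tau)^p\big),$$
with $M_\alpha=1$ if $p=0$. We use the convention $0\cdot\infty=0$.

An *occurrence* of $\alpha$ in a path is a factorization $\operatorname{sk}=\gamma\alpha\gamma'$. Its *context* $\xi$ consists of $\gamma$, $\gamma'$ and the jump times along them. Let $\sigma$ be the last jump time along $\gamma$, or $0$ if there is none. Let $\tau$ be the first jump time along $\gamma'$, or $1$ if there is none.

Let $\mathcal C$ be a family of pairs of parallel walks of $\Gamma$. Consider the following two conditions on an arbitrary law $P$. Neither depends on the gauge.

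**(T)** Almost every path has a skeleton. For each $i\ge1$, almost surely on $\{N\ge i\}$, we have $0<M_{e_i}(T_{i-1},T_{i+1})<\infty$, and the conditional law of $T_i$ given the skeleton and the other jump times is the normalized restriction of $m_{e_i}$ to $(T_{i-1},T_{i+1})$.

**(X)** For each $(\alpha,\beta)\in\mathcal C$ and each measurable $F\ge0$,
$$E_P\sum_{\text{occurrences of }\alpha}F(\xi)\,M_\beta(\sigma,\tau)=E_P\sum_{\text{occurrences of }\beta}F(\xi)\,M_\alpha(\sigma,\tau).$$

A *$\mathcal C$-move* replaces a feasible walk $\gamma\alpha\gamma'$ by a feasible walk $\gamma\beta\gamma'$, or conversely, where $(\alpha,\beta)\in\mathcal C$. These moves divide the feasible walks into *$\mathcal C$-classes*. The idea of characterizing conditional laws by a connecting set of moves appears in [DS], [CDR] and [CCC].

**Theorem B.** *A law $P$ satisfies (T) and (X) if and only if it is a mixture of the laws $R(\cdot\mid\operatorname{sk}\in\mathcal K)$, where $\mathcal K$ ranges over the $\mathcal C$-classes. Consequently, (T) and (X) characterize $\mathcal R(R)$ if and only if any two parallel feasible walks are joined by $\mathcal C$-moves.*

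*Proof.* **Step 1.** We show that (T) holds if and only if $P=q(\operatorname{sk})R$ for some function $q\ge0$. The "if" direction follows from (4).

Assume (T). Fix a complete $w$ of length $n\ge1$; the case $n=0$ is trivial. Put $\mu=P(\operatorname{sk}=w,\ T\in\cdot)$ and $\nu=m_{e_1}\otimes\dots\otimes m_{e_n}$. Let $\mu_{-i}$ be the marginal of $\mu$ that omits coordinate $i$. With $t_0=0$ and $t_{n+1}=1$, condition (T) says
$$\mu(dt)=\mu_{-i}(dt_{-i})\,\frac{\mathbf 1_{\{t_{i-1}<t_i<t_{i+1}\}}\,m_{e_i}(dt_i)}{M_{e_i}(t_{i-1},t_{i+1})}.\tag{8}$$
Thus $\mu\ll\mu_{-i}\otimes m_{e_i}$. Projecting on the first $i$ coordinates gives $\mu_{1,\dots,i}\ll\mu_{1,\dots,i-1}\otimes m_{e_i}$. By induction, $\mu\ll\nu$.

Let $g=d\mu/d\nu$. By (8), there are a $\nu$-null set $\mathcal N$ and functions $g_i$ such that $g(t)=g_i(t_{-i})$ for all $i$ and all $t\in\mathbb T_n\setminus\mathcal N$.

By Fubini, for $\nu\otimes\nu$-almost every $(s,t)\in\mathbb T_n^2$, all $2^n$ points obtained by taking each coordinate from $s$ or from $t$ lie outside $\mathcal N$. Fix such a pair. Pass from $s$ to the coordinatewise maximum $s\vee t$ by raising coordinates in the order $n,n-1,\dots,1$. Each intermediate point lies in $\mathbb T_n\setminus\mathcal N$, and each step changes at most one coordinate. Hence $g(s)=g(s\vee t)$, and by symmetry $g(t)=g(s\vee t)$.

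So $g$ is almost everywhere constant on $\mathbb T_n$, and $\mu$ is a multiple of $m_w$. Now (4) gives $P=q(\operatorname{sk})R$. We set $q=0$ on infeasible walks.

**Step 2.** Let $P=q(\operatorname{sk})R$. We show that (X) holds if and only if $q$ is invariant under $\mathcal C$-moves.

Fix $(\alpha,\beta)\in\mathcal C$. By countable additivity, it suffices to consider $F$ supported on contexts with a fixed pair $(\gamma,\gamma')$ such that $\gamma\alpha\gamma'$ is complete. On these contexts define the measure
$$\zeta=\mathbf 1_{\{\sigma<\tau\}}\,M_\alpha(\sigma,\tau)\,M_\beta(\sigma,\tau)\ m_\gamma\otimes m_{\gamma'}.$$
Use (4), and integrate out the jump times along $\alpha$ on the left of (X) and along $\beta$ on the right. After cancelling a common positive constant, (X) becomes
$$q(\gamma\alpha\gamma')\int F\,d\zeta=q(\gamma\beta\gamma')\int F\,d\zeta.\tag{9}$$

Again by (4), $\int\mathbf 1_{\{\sigma<\tau\}}M_\alpha\,d(m_\gamma\otimes m_{\gamma'})$ is a positive multiple of $R(\operatorname{sk}=\gamma\alpha\gamma')$, and likewise for $\beta$. So $M_\alpha$ and $M_\beta$ are finite almost everywhere, and $\zeta$ is $\sigma$-finite. Moreover $\zeta=0$ if either walk is infeasible.

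Suppose both walks are feasible. Replace $m_\gamma$ and $m_{\gamma'}$ by equivalent probability measures. Under their product, $-\sigma$ and $\tau$ are independent. The events $\{\sigma<\tau,\ M_\alpha>0\}$ and $\{\sigma<\tau,\ M_\beta>0\}$ have positive probability, and both are increasing in $(-\sigma,\tau)$. Harris's inequality [H] states that increasing events of independent real variables are nonnegatively correlated. So their intersection has positive probability, and $\zeta\ne0$.

Hence, when both walks are feasible, (9) holds for all $F$ exactly when $q(\gamma\alpha\gamma')=q(\gamma\beta\gamma')$. This proves the first assertion.

**Step 3.** A law $q(\operatorname{sk})R$ lies in $\mathcal R(R)$ exactly when $q$ takes equal values on parallel feasible walks, and every member of $\mathcal R(R)$ has this form. If two distinct classes have the same endpoints, then conditioning $R$ on one of them gives a solution of (T) and (X) outside $\mathcal R(R)$. This proves the second assertion. ∎

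We identify a closed walk $\mathbf c$ with the pair $(\emptyset,\mathbf c)$, where $\emptyset$ is the walk of length $0$ at its base point. For such a pair, (X) describes the insertion of $\mathbf c$ into a holding interval.

**Corollary 7.** *Let $R$ have rates that are almost everywhere positive on the arcs of a directed graph $G$, and zero elsewhere.*

1. *For each $x$, choose a directed tree of walks $\gamma^x_z$ from $x$ to the vertices $z$ reachable from $x$. Let $\mathcal C$ consist of the pairs $(\gamma^x_ze,\gamma^x_{z'})$ with $e=(z\to z')$. Then (T) and (X) characterize $\mathcal R(R)$.*
2. *If $G$ is strongly connected, the same holds when $\mathcal C$ is the set of simple directed cycles, with all base points.*
3. *Let $G$ be symmetric and connected, and let $\mathcal C$ be a set of closed walks containing every $z\to z'\to z$. Let $K(\mathcal C)$ be the undirected graph with a disc glued along each other member of $\mathcal C$. Then (T) and (X) characterize $\mathcal R(R)$ if and only if $K(\mathcal C)$ is simply connected. This holds for every basis of closed walks used in [CL].*

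*Proof.* Here $\Gamma=G$ and every walk is feasible.

1. The moves $\gamma^x_ze\gamma'\mapsto\gamma^x_{z'}\gamma'$ reduce any walk from $x$ to $y$ to $\gamma^x_y$.

2. Erasing simple cycles reduces any closed walk to $\emptyset$. Let $\alpha,\beta$ be parallel, and let $\gamma$ lead from their end to their start. Then $\alpha\sim\alpha(\gamma\beta)=(\alpha\gamma)\beta\sim\beta$.

3. Two edge paths in a 2-complex are homotopic relative to their endpoints exactly when they differ by insertions and deletions of backtracks, attaching loops and reversed attaching loops [Ha, §1.2 and §1.A]. Reversed loops are redundant, since $\mathbf c^{-1}\sim\mathbf c^{-1}\mathbf c\sim\emptyset$. So the $\mathcal C$-classes are the homotopy classes of paths in $K(\mathcal C)$. Gluing discs along all fundamental cycles kills every free generator of the fundamental group of the graph. ∎

**Remark 8** (the smooth case). For positive $C^1$ rates, both conditions involve only $\chi_a[j]$ and $\chi_c[j]$. By (7), for $\mathbf c=(e_1,\dots,e_p)$,
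$$M_{\mathbf c}(\sigma,\tau)=\int_{\sigma<s_1<\dots<s_p<\tau}\chi_c[j](s_1,\mathbf c)\,\exp\Big(\sum_i\int_{s_1}^{s_i}\chi_a[j](r,e_i)\,dr\Big)\,ds.$$
For a law $P$ whose jumps follow $G$, condition (T) is equivalent to the integration by parts formula
$$E_P\big[\partial_iF(T)+\chi_a[j](T_i,e_i)F(T)\,;\ \operatorname{sk}=w\big]=0$$
for all walks $w$ of length $n\ge1$, all $i\le n$ and all $F\in C^1_c(\mathbb T_n)$.

Indeed, put $\rho(t)=\prod_i\rho_{e_i}(t_i)$ and let $\mu$ be as in Step 1. The formula reads $\int\partial_i(F\rho)\,\rho^{-1}d\mu=0$. This says that $\rho^{-1}\mu$ has zero distributional gradient on the connected open set $\mathbb T_n$, that is, $\mu$ is a multiple of $m_w$.

**Remark 9** (what the Markov assumption buys). In the setting of Corollary 7(3), suppose that (a) and (b) of Theorem A hold, and that $\prod_{e\in\mathbf c}c_e=1$ for all $\mathbf c\in\mathcal C$. Then $\log c_e$ is a 1-cocycle on $K(\mathcal C)$, so (c) follows as soon as $H^1(K(\mathcal C);\mathbb R)=0$. Thus vanishing real cohomology suffices for candidates satisfying (a), while arbitrary candidates require a trivial fundamental group. A triangulated projective plane separates the two conditions.

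## 5. Sharp stability

Let $G$ be a directed graph with out-degrees at most $d$, where $1\le d<\infty$. Let $\mathcal C$ be a family of pairs of parallel walks of length at most $p$, where $1\le p<\infty$. For a function $f$ on arcs, write $f(w)$ for its sum along $w$.

Define the *filling function*
$$\delta(n)=\sup|f(w)-f(w')|.$$
The supremum is over parallel walks $w,w'$ of length at most $n$, and over bounded $f$ with $|f(\alpha)-f(\beta)|\le1$ for all $(\alpha,\beta)\in\mathcal C$. If any two such walks are joined by at most $r$ moves, then $\delta(n)\le r$.

For $0<\lambda\le\Lambda$, let $\mathcal J(\lambda,\Lambda)$ be the set of measurable rates on $G$ with $j\ge\lambda$ on every arc and $\bar j\le\Lambda$. Let $P$ and $R$ have rates $k,j\in\mathcal J(\lambda,\Lambda)$. With $H$ denoting relative entropy, put
$$\mathcal D(k,j)=\sup_x\sum_yP^x(X_1=y)\,H(P^{xy}\,|\,R^{xy})=\sup_x\ \min_{Q\in\mathcal R(R)}H(P^x\,|\,Q).$$
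The second equality is the chain rule for entropy.

Let $\ell_e=\log(\rho_e[k]/\rho_e[j])$ and $\bar\ell_e=\int_0^1\ell_e\,dt$. The distance between characteristics is
$$\Delta(k,j)=\max\Big\{\sup_e\|\ell_e-\bar\ell_e\|_{L^2(0,1)},\ \sup_{(\alpha,\beta)\in\mathcal C}|\bar\ell(\alpha)-\bar\ell(\beta)|\Big\}.$$
For $C^1$ rates, (7) shows that $\|\ell_e-\bar\ell_e\|_{L^2}$ is the $H^{-1}(0,1)$ norm of $\chi_a[k]-\chi_a[j]$ on the arc $e$. For a closed walk, $\bar\ell(\mathbf c)=\int_0^1\log(\chi_c[k]/\chi_c[j])(t,\mathbf c)\,dt$.

**Theorem C.**

1. *There is $C=C(\lambda,\Lambda,p)$, independent of the graph, such that $\Delta^2\le C\,\mathcal D$ on $\mathcal J(\lambda,\Lambda)$.*
2. *There is $K=K(\lambda,\Lambda)$ such that, whenever the series converges,*
$$\mathcal D\le\Delta^2\sum_{n\ge1}\frac{K^n\,\big(n^3+\delta(n)^2\big)}{n!}\qquad\text{on }\mathcal J(\lambda,\Lambda).$$
3. *The following are equivalent:*
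   - *for all $\lambda,\Lambda$ there is $C'<\infty$ with $\mathcal D\le C'\Delta^2$ on $\mathcal J(\lambda,\Lambda)$;*
   - *$\delta$ is finite and $\big(\delta(n)/\sqrt{n!}\big)^{1/n}\to0$.*

The idea of controlling the characteristic of a long cycle through the faces that fill it is used for tail bounds in [C3].

*Proof.* Put $L=\log(\Lambda/\lambda)+2\Lambda$, so that $|\ell_e|\le L$. By (4) and (6), corresponding bridges of $P$ and $R$ are equivalent, and
$$Y:=\log\frac{dP^{xy}}{dR^{xy}}=\sum_{i\le N}\ell_{e_i}(T_i)-\kappa(x,y)\tag{10}$$
for some constant $\kappa(x,y)$. Since $N$ has all exponential moments, the expectations below are finite.

By (5), on a skeleton of length $n$ starting at $x$, the Lebesgue density of the jump times under $P^x$ lies between $\mathrm e^{-\Lambda}\lambda^n$ and $\Lambda^n$. For $g\ge0$ and $1\le i\le n$, we also have
$$\int_{\mathbb T_n}g(t_i)\,dt\le\frac{1}{(n-1)!}\int_0^1g,\tag{11}$$
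because the other coordinates range over a subset of $\mathbb T_{n-1}$.

Finally, the function $\psi(u)=u+\mathrm e^{-u}-1$ satisfies
$$\tfrac13\min(u^2,1)\le\psi(u)\le\tfrac12u^2\mathrm e^{|u|}.\tag{12}$$

**Proof of 1.** Since $E_{P^{xy}}\mathrm e^{-Y}=1$, we have $H(P^{xy}|R^{xy})=E_{P^{xy}}\psi(Y)$. Therefore $\mathcal D=\sup_xE_{P^x}\psi(Y)$.

Let $\alpha,\beta$ be parallel walks of length at most $n$. Let $s,t$ be independent and uniform on $\mathbb T_{|\alpha|}$ and $\mathbb T_{|\beta|}$, and let $Y_\alpha,Y_\beta$ be the values of $Y$ on the resulting paths. Put
$$\eta_n=\mathrm e^{-\Lambda}\min_{0\le m\le n}\frac{\lambda^m}{m!}.$$
Restricting the expectation to one skeleton gives $\mathcal D\ge\eta_n\,\mathbb E\psi(Y_\alpha)$, and likewise for $\beta$. By (10),
$$U:=Y_\alpha-Y_\beta=\sum_i\ell_{\alpha_i}(s_i)-\sum_i\ell_{\beta_i}(t_i).$$
We have $\min(U^2,1)\le2\min(Y_\alpha^2,1)+2\min(Y_\beta^2,1)$. With (12), this gives
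$$\mathbb E\min(U^2,1)\le12\,\mathcal D/\eta_n.\tag{13}$$

Take $n=p$. Then $|U|\le2pL$, so
$$\mathbb EU^2\le\Theta:=12\,(1+4p^2L^2)\,\mathcal D/\eta_p.$$
For $\alpha=\beta=e$, this reads $2\|\ell_e-\bar\ell_e\|_{L^2}^2\le\Theta$.

Now let $(\alpha,\beta)\in\mathcal C$. By (11), each $s_i$ and each $t_i$ has density at most $p$. Replacing the at most $2p$ terms of $U$ by their time averages gives
$$|\bar\ell(\alpha)-\bar\ell(\beta)|\le\mathbb E|U|+2p^2\sqrt\Theta\le(1+2p^2)\sqrt\Theta.$$
Hence $\Delta^2\le(1+2p^2)^2\,\Theta$.

**Proof of 2.** Fix $x$. For each $y$ reachable from $x$, let $\gamma_y$ be a shortest walk from $x$ to $y$. Put
$$A=\sum_{i\le N}\ell_{e_i}(T_i)-\bar\ell(\gamma_{X_1}).$$
Since $|\gamma_{X_1}|\le N$, we have $|A|\le2LN$. On each bridge $Y-A$ is constant, and $E_{P^{xy}}\mathrm e^{-Y}=1$ shows that this constant is $\log E_{P^{xy}}\mathrm e^{-A}$. Using $\log u\le u-1$,
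$$H(P^{xy}|R^{xy})=E_{P^{xy}}A+\log E_{P^{xy}}\mathrm e^{-A}\le E_{P^{xy}}\psi(A).$$
Averaging over $y$ and using (12),
$$\sum_yP^x(X_1=y)\,H(P^{xy}|R^{xy})\le\frac12\sum_{n\ge1}\mathrm e^{2Ln}\,E_{P^x}[A^2;\,N=n].\tag{14}$$

On a skeleton $w$ of length $n$,
$$A=\sum_{i\le n}\big(\ell_{e_i}(T_i)-\bar\ell_{e_i}\big)+\bar\ell(w)-\bar\ell(\gamma_{X_1}).$$
The function $\bar\ell$ is bounded, so $|\bar\ell(w)-\bar\ell(\gamma_{X_1})|\le\delta(n)\Delta$ by the definition of $\delta$. Hence
$$A^2\le2n\sum_{i\le n}\big(\ell_{e_i}(T_i)-\bar\ell_{e_i}\big)^2+2\,\delta(n)^2\Delta^2.$$
By (11), the integral of the right side over $\mathbb T_n$ is at most $2\Delta^2(n^3+\delta(n)^2)/n!$.

There are at most $(\Lambda/\lambda)^n$ walks of length $n$ from $x$, and the density on each is at most $\Lambda^n$. Inserting these bounds in (14) proves statement 2, with $K=\mathrm e^{2L}\Lambda^2/\lambda$.

**Proof of 3.** If the growth condition holds, the series in statement 2 converges for every $K$.

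Conversely, assume that the upper bound holds for all $\lambda,\Lambda$. Fix $r>0$, and let $C'$ be its constant for $(\lambda,\Lambda)=(r/2,2rd)$. Let $j\equiv r$ on the arcs of $G$, and let $f$ be admissible in the definition of $\delta$.

Apply Lemma 4 to $\varepsilon f$, and call the resulting rates $k_\varepsilon$. As $\varepsilon\downarrow0$, $k_\varepsilon\to r$ uniformly. So $j,k_\varepsilon\in\mathcal J(r/2,2rd)$ for small $\varepsilon$. Moreover,
$$\ell_e(t)=\varepsilon f(e)+\log h(0,z')-\log h(0,z).$$
This does not depend on $t$, and the terms in $h$ cancel between parallel walks. Therefore $\Delta(k_\varepsilon,j)\le\varepsilon$, and so $\mathcal D(k_\varepsilon,j)\le C'\varepsilon^2$.

For parallel walks $w,w'$ of length at most $n$, (13) now gives
$$\min\big(\varepsilon^2(f(w)-f(w'))^2,\,1\big)\le12\,C'\varepsilon^2/\eta_n.$$
Divide by $\varepsilon^2$, let $\varepsilon\downarrow0$, and take the supremum over $f,w,w'$. This gives $\delta(n)^2\le12C'/\eta_n<\infty$.

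For large $n$ we have $\eta_n=\mathrm e^{-2rd}(r/2)^n/n!$. Hence
$$\limsup_{n\to\infty}\big(\delta(n)^2/n!\big)^{1/n}\le2/r.$$
Since $r$ is arbitrary, the limit is $0$. ∎

**Example 10** (stability holds). Let $G$ be the Cayley graph of a finitely presented group. Let $\mathcal C$ consist of the 2-cycles and the relator loops, and let $\operatorname{Dehn}$ be the Dehn function.

For an admissible $f$, the symmetric part of $f$ is bounded by $\frac12$. So its antisymmetric part sums to at most $1+p/2$ in absolute value around each relator. Summing over a van Kampen diagram gives
$$\delta(n)\le n+(1+p/2)\operatorname{Dehn}(2n).$$
Thus $\mathcal D\asymp\Delta^2$ whenever the Dehn function is at most exponential. This includes the lattices $\mathbb Z^m$ and all hyperbolic groups.

**Example 11** (stability fails). Let $G$ be the cylinder $(\mathbb Z/4\mathbb Z)\times\{0,1,2,\dots\}$. Let $\mathcal C$ consist of the 2-cycles, the lateral squares and the ring at height $0$. The complex $K(\mathcal C)$ is simply connected, so this family characterizes the reciprocal class exactly.

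Fix an integer $b\ge1$. Let $f=\min(m,b)$ on the arc $(0,m)\to(1,m)$, let $f$ take the opposite value on the reverse arc, and let $f=0$ elsewhere. Then $f$ is admissible, and it sums to $b$ around the ring at height $b$. So $\delta(4)=\infty$, and by Theorem C(3) this exact characterization is not stable.
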